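\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{An elementary count of elliptic curves with a rational $N$-isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boggess and Sankar found the growth rate of the number of elliptic curves over $\Q$ of bounded naive height with a rational $N$-isogeny, for ten values of $N$. We give a short elementary proof of their theorem. The least height in a quadratic twist class is read off from the ramification of the $j$-map on $X_0(N)$, and the count becomes a sum over coprime pairs of integers.
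\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve $E/\Q$ has a \emph{rational $N$-isogeny} if $E(\Qbar)$ contains a Galois stable cyclic subgroup of order $N$. Write $E_{A,B}$ for the curve $y^2=x^3+Ax+B$. Each isomorphism class over $\Q$ contains exactly one $E_{A,B}$ that is \emph{minimal}, meaning that $A,B\in\Z$ and $\gcd(A^3,B^2)$ is twelfth power free. The \emph{naive height} of the class is then $\Ht(E)=\max\{|A|^3,B^2\}$.

\begin{notation}
Let $\cN(N,X)$ be the number of isomorphism classes of elliptic curves $E/\Q$ with a rational $N$-isogeny and $\Ht(E)<X$. Throughout, $T=X^{1/6}$. We write $f\ll g$ if $f\le cg$ for a positive constant $c$, which may depend on $N$, and $f\asymp g$ if $f\ll g\ll f$. Unless a range is given, estimates in a real variable are for its sufficiently large values.
\end{notation}

\begin{theorem}[Boggess--Sankar \cite{BS24}]\label{thm:main}
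We have $\cN(N,X)\asymp h_N(X)$, where $h_N(X)$ is given by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$N$ & $2,\,3$ & $4$ & $5$ & $6,\,8,\,9$ & $12,\,16,\,18$\\ \hline
$h_N(X)$ & $X^{1/2}$ & $X^{1/3}$ & $X^{1/6}(\log X)^2$ & $X^{1/6}\log X$ & $X^{1/6}$\\ \hline
\end{tabular}
\end{center}
\end{theorem}

The original proof combines two methods. The first constructs a double cover of the moduli stack $\mathcal X_0(N)$ and counts twists in a family over it, using and extending a theorem of Harron and Snowden \cite{HS17}. The second uses heights on stacks \cite{ESZB23} and presentations of rings of modular forms. Only the second reaches $N=5$, where it also requires a Tauberian theorem and a sieve for minimality.

The proof below treats all the levels $N\ge4$ with one height formula. It uses no stacks, rings of modular forms, explicit families or Tauberian theorems. Its inputs are the basic properties of the curve $X_0(N)$, the positive density of squarefree integers and of coprime pairs, and unique factorization in $\Z[i]$. In \S\ref{sec:other} the same formula gives the known growth rates for $N=7,10,13,25$, which are not part of Theorem \ref{thm:main}.

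\begin{remark}
Sharper results are known by longer arguments, and we recover neither their leading constants nor their error terms. See \cite{Gra00,HS17} for $N=2$, \cite{PPV20} for $N=3$, and \cite{CKV22,PS21} for $N=4$. Bruin and Najman \cite{BN22} and Phillips \cite{Phi22} use weighted projective stacks to work over number fields; Phillips covers every level of Theorem \ref{thm:main} except $3$ and $5$. Molnar and Voight \cite{MV23} treat $N=7$, and Molnar \cite{Mol23} treats all $N>5$; at $N=5$ his sieve gives only an upper bound. Arango-Pi\~neros, Han, Padurariu and Park \cite{AHPP25} obtain an asymptotic for the number of $5$-isogenies, starting from the ring of modular forms and using complex analysis.
\end{remark}

\subsection{Outline of the proof}

For $N=2,3$ we count rational roots of the division polynomial. These are crude forms of the arguments in \cite{Gra00,HS17,PPV20}.

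For the other levels, each non-cuspidal rational point $P=(a:b)$ of $X_0(N)\cong\PP^1$ gives a single class of quadratic twists. If $H(P)^6$ is the least height in this class, then
\[
\cN(N,X)\asymp T\sum_{H(P)<T}\frac1{H(P)}
\]
(Proposition \ref{prop:twists}). The quotient $A^3/B^2$ is a function of $j$, so computing $H(P)$ amounts to finding $\gcd(A^3,B^2)$ for the smallest twist. This gcd is sixth power free, and its class modulo sixth powers is forced by $A^3$ being a cube and $B^2$ a square (Proposition \ref{prop:height}). For $N\ne5$ it follows that $H(P)$ is comparable to a power of $a^2+b^2$. For $N=5$ we find $H(P)\asymp uv$, where $a^2+b^2=uv^2$ with $u$ squarefree, and each of $u$ and $v$ contributes one logarithm.

\begin{remark}
The closest earlier work is \cite{MV23,Mol23}. The twist height, and the plan of counting twist classes first, come from there and are also used in \cite{AHPP25}. Molnar and Voight prove the case $N=7$ of Proposition \ref{prop:height} from explicit equations, and Molnar adapts their analysis to other levels. A prime by prime formula for the smallest curve with given $j$-invariant is in \cite{BM25}. Heights on stacky curves are expressed through power free parts in \cite{ESZB23,NX20}, and the placement of the elliptic points in Lemma \ref{lem:elliptic} also appears in \cite{DH26}. The simplifications offered here are the derivation of the height formula from ramification alone, and the elementary estimate of the resulting sum at level $5$.
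\end{remark}

\section{Preliminaries}

\subsection{Modular curves}

Let $N\le10$ or $N\in\{12,13,16,18,25\}$. By a \emph{pair} $(E,C)$ we mean an elliptic curve $E$ with a cyclic subgroup $C\subset E(\Qbar)$ of order $N$. The pair is \emph{rational} if $E$ is defined over $\Q$ and $C$ is Galois stable. Automorphisms are taken over $\Qbar$. We use the following standard facts \cite{DR73,DS05}.
\begin{enumerate}
\item[(a)] The curve $X_0(N)$ is isomorphic to $\PP^1$ over $\Q$, and $Y_0(N)$ is the complement of its finitely many cusps.
\item[(b)] The points of $Y_0(N)(\Qbar)$ correspond, compatibly with the Galois action, to $\Qbar$-isomorphism classes of pairs. Every point of $Y_0(N)(\Q)$ is represented by a rational pair \cite[VI.3.2]{DR73}.
\item[(c)] The map $j\colon X_0(N)\to\PP^1$ is defined over $\Q$, and its poles are the cusps. Its degree is
\[
\mu=N\prod_{p\mid N}\Bigl(1+\frac1p\Bigr),
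\]
the number of cyclic subgroups of order $N$ in an elliptic curve. Its ramification index at $(E,C)$ is $[\Aut(E):\Aut(E,C)]$.
\end{enumerate}
We fix an isomorphism as in (a), and always write rational points as $(a:b)$ with $a,b$ coprime integers.

\subsection{Automorphisms and elliptic points}

A point $(E,C)$ is \emph{elliptic} if $\Aut(E,C)\neq\{\pm1\}$. The group $\Aut(E)/\{\pm1\}$ has order $3$ if $j=0$, has order $2$ if $j=1728$, and is trivial otherwise. So by (c), the elliptic points are the simple zeros of $j$ and of $j-1728$. All other zeros of $j$ are triple, and all other zeros of $j-1728$ are double. We recall where the elliptic points lie.

\begin{lemma}\label{lem:elliptic}
If $N\in\{4,6,8,9,12,16,18\}$, there are no elliptic points. If $N=5$, there are exactly two. They have $j=1728$, and the isomorphism in \textup{(a)} can be chosen so that they are $(\pm i:1)$.
\end{lemma}

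\begin{proof}
At an elliptic point, an automorphism of order $4$ (if $j=1728$) or $3$ (if $j=0$) preserves $C$. It acts on $C$ as multiplication by a root modulo $N$ of $x^2+1$ or $x^2+x+1$, respectively. Neither polynomial has a root modulo $4$, $6$ or $9$, which proves the first claim.

Let $N=5$. Since $x^2+x+1$ has no root modulo $5$, we may take $E=E_{1,0}$. The generator $\zeta\colon(x,y)\mapsto(-x,iy)$ of $\Aut(E)$ has characteristic polynomial $x^2+1=(x-2)(x+2)$ on $E[5]$. Its two eigenlines give the elliptic points, and these points are distinct because $\Aut(E)$ preserves each line. A Galois element fixing $i$ preserves both lines. Any other carries $\zeta$ to $-\zeta$, and so exchanges them. Hence in an affine coordinate $t$ the two points are $r\pm si$, with $r,s\in\Q$ and $s\ne0$. Replace $t$ by $(t-r)/s$.
\end{proof}

\subsection{Counting primitive lattice points}

Let $4\rho(n)$ be the number of coprime $(a,b)\in\Z^2$ with $a^2+b^2=n$. Thus $2\rho(n)$ points of $\PP^1(\Q)$ have $a^2+b^2=n$. By unique factorization in $\Z[i]$, the function $\rho$ is multiplicative, and for $k\ge1$,
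\begin{equation}\label{eq:rho}
\rho(p^k)=\begin{cases}2&\text{if }p\equiv1\pmod4,\\ 1&\text{if }p^k=2,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{lem:sum}
Put $R_s(Y)=\sum_{n<Y}\rho(n)n^{-s}$. For fixed $s>0$,
\[
R_s(Y)\asymp\begin{cases}Y^{1-s}&\text{if }s<1,\\ \log Y&\text{if }s=1,\\ 1&\text{if }s>1.\end{cases}
\]
\end{lemma}

\begin{proof}
Coprime pairs have positive density in $\Z^2$, so $R_0(y)\asymp y$ for $y>1$. Insert this in the identity $R_s(Y)=Y^{-s}R_0(Y)+s\int_1^Y R_0(y)y^{-s-1}\,dy$.
\end{proof}

\section{Counting quadratic twists}\label{sec:twists}

In this section we assume that no rational point of $X_0(N)$ is elliptic. By Lemma \ref{lem:elliptic}, this holds for every $N\ge4$ in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:class}
Let the rational pair $(E_{A,B},C)$ represent $P\in Y_0(N)(\Q)$. Then $E_{A',B'}$ belongs to a rational pair representing $P$ if and only if $(A',B')=(d^2A,d^3B)$ for some $d\in\Q^\times$.
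\end{lemma}

\begin{proof}
Let $A',B'\in\Q$. The $\Qbar$-isomorphisms $\phi\colon E_{A,B}\to E_{A',B'}$ are the maps $(x,y)\mapsto(\lambda^2x,\lambda^3y)$ with $(A',B')=(\lambda^4A,\lambda^6B)$. The group $\phi(C)$ is Galois stable exactly when $\phi^{-1}\phi^\sigma\in\Aut(E_{A,B},C)=\{\pm1\}$ for every Galois element $\sigma$. This says that $\sigma(\lambda)=\pm\lambda$ for all $\sigma$, that is, $d=\lambda^2\in\Q$.
\end{proof}

Twisting by $d$ adds $6v_p(d)$ to $\min\{v_p(A^3),v_p(B^2)\}$. So among these twists there is one, unique up to the sign of $B$, for which $A,B\in\Z$ and $\gcd(A^3,B^2)$ is sixth power free.

\begin{definition}
We call this curve $E_{A,B}$ the \emph{smallest twist} at $P$, and put
\[
H(P)=\max\{|A|^3,B^2\}^{1/6},\qquad S(T)=\sum_{\substack{P\in Y_0(N)(\Q)\\ H(P)<T}}\frac1{H(P)}.
\]
\end{definition}

\begin{proposition}\label{prop:twists}
We have $\cN(N,X)\asymp T\,S(T)$.
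\end{proposition}

\begin{proof}
Let $E_{A,B}$ be the smallest twist at $P$. Up to isomorphism over $\Q$, the curves arising from $P$ are the $E_{d^2A,d^3B}$ with $d$ a squarefree integer. These equations are minimal, and have height $(|d|H(P))^6$. Each value of $|d|$ gives one or two curves, and different values give different heights. The number of squarefree positive integers below $Y$ is $0$ for $Y\le1$ and is $\asymp Y$ for all $Y>1$. So $P$ gives $\asymp T/H(P)$ curves of height less than $X$ if $H(P)<T$, uniformly in $P$, and none otherwise. Finally, each curve with a rational $N$-isogeny arises from at least one and at most $\mu$ points $P$.
\end{proof}

\begin{notation}
For a nonzero integer $n$, let $[n]$ be the sixth power free part of $|n|$. It is the least positive integer in the class of $|n|$ modulo $(\Q^\times)^6$. Since $[n]=[m^5\cdot mn]$, for every nonzero integer $m$ we have
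\begin{equation}\label{eq:free}
|m|^{-5}[n]\le[mn]\le|m|\,[n].
\end{equation}
Let $Q_2$ and $Q_3$ be integral binary forms with simple zeros, vanishing exactly at the elliptic points with $j=1728$ and with $j=0$, respectively. We take the form to be $1$ if there are no such points.
\end{notation}

\begin{proposition}\label{prop:height}
Uniformly for $P=(a:b)\in Y_0(N)(\Q)$,
\[
H(P)^6\asymp(a^2+b^2)^{\mu/2}\,\bigl[Q_2(a,b)^3Q_3(a,b)^2\bigr].
\]
\end{proposition}

\begin{proof}
Let $E_{A,B}$ be the smallest twist at $P$, and put $g=\gcd(A^3,B^2)$. Both sides of the estimate are positive, so we may discard the finitely many $P$ with $j\in\{0,1728\}$ and assume $AB\ne0$. Then $A^3/B^2$ is the value at $P$ of the function $27j/(4(1728-j))$, which has degree $\mu$ on $X_0(N)$. By the description of the zeros of $j$ and $j-1728$ in \S2.2, this function is a quotient $F/G$ of coprime forms of degree $\mu$,
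\[
F=c_3Q_3U^3,\qquad G=c_2Q_2V^2.
\]
Here $c_2,c_3$ are nonzero integers, and $U,V$ are integral forms cutting out the Galois stable sets of triple zeros and double poles.

From now on evaluate all forms at $(a,b)$, and put $e=\gcd(F,G)$. Since $a$ and $b$ are coprime, $e$ divides the resultant of the two forms, so $e\asymp1$. Since the forms have no common zero on the unit circle, $\max\{|F|,|G|\}\asymp(a^2+b^2)^{\mu/2}$. Reducing $A^3/B^2=F/G$ to lowest terms gives
\begin{equation}\label{eq:AB}
|A|^3=\frac ge\,|F|,\qquad B^2=\frac ge\,|G|,
\end{equation}
and hence $H(P)^6\asymp g\,(a^2+b^2)^{\mu/2}$.

It remains to find $g$. Multiplying the square of the first equation in \eqref{eq:AB} by the cube of the second, we get
\[
g\,(AB)^6=(g/e)^6\cdot eF^2|G|^3.
\]
As $g$ is sixth power free, it follows that
\[
g=[eF^2G^3]=[e\,c_2^3c_3^2\,Q_2^3Q_3^2]\asymp[Q_2^3Q_3^2].
\]
The middle step removes the sixth power $(UV)^6$, and the last step is \eqref{eq:free}.
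\end{proof}

\begin{remark}\label{rem:replace}
Suppose $H'$ is a positive function on $\PP^1(\Q)$ with $c^{-1}H'\le H\le cH'$ away from the cusps. Let $S'(T)$ be the sum of $1/H'(P)$ over all $P\in\PP^1(\Q)$ with $H'(P)<T$. The cusps contribute $O(1)$ and $S(T)\gg1$, so $S'(T/c)\ll S(T)\ll S'(cT)$. Thus if $S'(T)$ grows like a power of $T$ or of $\log T$, then $S(T)$ has the same growth rate.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

\noindent\textbf{The cases $N=2,3$.}
We must show that $\cN(N,X)\asymp T^3$. Let $E_{A,B}$ be minimal, with $|A|<T^2$, $|B|<T^3$ and a Galois stable subgroup of order $N$. The nonzero points of the subgroup share one $x$-coordinate, which is therefore rational. It satisfies
\[
x^3+Ax+B=0\quad(N=2),\qquad 3x^4+6Ax^2+12Bx-A^2=0\quad(N=3).
\]
In both cases $3x\in\Z$. Also $|x|\ll T$, since otherwise the leading term dominates. So there are $O(T^3)$ choices of $(x,A)$. Each determines $B$, unless $N=3$ and $x=0$. In that case $A=0$, and there are $O(T^3)$ choices of $B$. This gives the upper bound.

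For the lower bound with $N=2$, take a squarefree $A$ with $0<A<T^2/2$ and an integer $r$ with $0<r<T/2$, and put $B=r^3+Ar<T^3$. These $\gg T^3$ curves are nonsingular, minimal and distinct, and $(-r,0)$ is a point of order $2$. For $N=3$, take the $\gg T^3$ curves $E_{0,B}$ with $B$ squarefree and $0<B<T^3$. Each has the Galois stable subgroup $\{O,(0,\pm\sqrt B)\}$.

\medskip
\noindent\textbf{The cases $N=4,6,8,9,12,16,18$.}
Here $Q_2=Q_3=1$ by Lemma \ref{lem:elliptic}. By Proposition \ref{prop:height}, we may take $H'=(a^2+b^2)^{\mu/12}$ in Remark \ref{rem:replace}. Then $S'(T)=2R_{\mu/12}(T^{12/\mu})$. Lemma \ref{lem:sum} and Proposition \ref{prop:twists} give the following growth rates.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$N$ & $\mu$ & $S(T)$ & $\cN(N,X)$\\ \hline
$4$ & $6$ & $T$ & $X^{1/3}$\\ \hline
$6,\,8,\,9$ & $12$ & $\log T$ & $X^{1/6}\log X$\\ \hline
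$12,\,16,\,18$ & $24,\,24,\,36$ & $1$ & $X^{1/6}$\\ \hline
\end{tabular}
\end{center}

\medskip
\noindent\textbf{The case $N=5$.}
Here $\mu=6$, $Q_2=a^2+b^2$ and $Q_3=1$. Write $a^2+b^2=uv^2$ with $u,v\ge1$ and $u$ squarefree. Proposition \ref{prop:height} gives $H(P)^6\asymp(uv^2)^3u^3$, so we may take $H'=uv$. Then
\[
S'(T)=2\sum_{m<T}\frac{f(m)}m,\qquad\text{where}\quad f(m)=\sum_{\substack{uv=m\\ u\text{ squarefree}}}\rho(uv^2).
\]
We compare $f$ with the multiplicative function $w(m)=\sum_{uv=m}\rho(u)\rho(v)$. Clearly
\[
R_1(\sqrt T)^2\le\sum_{m<T}\frac{w(m)}m\le R_1(T)^2,
\]
so the middle sum is $\asymp(\log T)^2$ by Lemma \ref{lem:sum}. By \eqref{eq:rho} we have $\rho(uv^2)\le\rho(u)\rho(v)$, with equality when $uv$ is odd and squarefree. Hence $f(m)\le w(m)$, with equality for odd squarefree $m$. In particular $S'(T)\ll(\log T)^2$.

For the lower bound, write $m=m_1m_2$, where $m_1$ is the product of the odd primes dividing $m$ exactly once. Then $w(m)=f(m_1)w(m_2)$, and no odd prime divides $m_2$ exactly once. Summing over $m_1$ and $m_2$ separately,
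\[
\sum_{m<T}\frac{w(m)}m\le\Bigl(\sum_{m_1<T}\frac{f(m_1)}{m_1}\Bigr)\Bigl(\sum_{k\ge0}\frac{w(2^k)}{2^k}\Bigr)\prod_{p>2}\Bigl(1+\sum_{k\ge2}\frac{w(p^k)}{p^k}\Bigr).
\]
The last two factors are finite, because $w(p^k)\le4(k+1)$. Thus $S'(T)\asymp(\log T)^2$, and Proposition \ref{prop:twists} gives $\cN(5,X)\asymp X^{1/6}(\log X)^2$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{The other levels of genus zero}\label{sec:other}

The following growth rates were first obtained, with full asymptotics, in \cite{MV23,Mol23}. They also follow quickly from \S\ref{sec:twists}.

\begin{proposition}
We have $\cN(7,X)\asymp X^{1/6}\log X$, and $\cN(N,X)\asymp X^{1/6}$ for $N=10,13,25$.
\end{proposition}

\begin{proof}
Suppose a rational pair $(E,C)$ has an automorphism $\zeta$ of order $4$ or $3$, acting on $C$ as multiplication by $k$. Complex conjugation carries $\zeta$ to $\zeta^{-1}$. It also commutes with $\zeta$ on the cyclic group $C$, so $k^2\equiv1\pmod N$. Together with $k^2+1\equiv0$ or $k^2+k+1\equiv0$, this forces $N\le3$. Hence \S\ref{sec:twists} applies to all four levels.

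For $N=10,13,25$ we have $\mu>12$ and $H(P)\gg(a^2+b^2)^{\mu/12}$. So $S(T)\asymp1$ by Lemma \ref{lem:sum}.

For $N=7$ we have $\mu=8$. Modulo $7$, the polynomial $x^2+1$ has no root and $x^2+x+1$ has two. The proof of Lemma \ref{lem:elliptic}, applied to $E_{0,1}$ and an automorphism of order $3$, lets us take $Q_2=1$ and $Q_3=a^2+ab+b^2$. Write $Q_3(a,b)=uv^3$ with $u$ cubefree. Since $Q_3(a,b)\asymp a^2+b^2$, we get $H(P)^6\asymp(uv^3)^4u^2$, and we may take $H'=uv^2$. As $H'\ll a^2+b^2$, Lemma \ref{lem:sum} gives $S'(T)\gg\log T$.

Let $6\rho'(n)$ be the number of coprime solutions of $Q_3(a,b)=n$. By unique factorization in the Eisenstein integers, $\rho'$ is multiplicative and satisfies \eqref{eq:rho} with the first two conditions replaced by $p\equiv1\pmod3$ and $p^k=3$. So $\rho'(uv^3)\le\rho'(u)\rho'(v)$. Lemma \ref{lem:sum} holds for $\rho'$ with the same proof, and therefore
\[
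S'(T)\ll\sum_{u<T}\frac{\rho'(u)}u\sum_{v\ge1}\frac{\rho'(v)}{v^2}\ll\log T.
\]
Proposition \ref{prop:twists} now gives the result in each case.
\end{proof}

\section{Open questions}

Our argument discards bounded factors in the height, so it says nothing about the power saving error term for $N=5$ that is expected in \cite{AHPP25}. It may be better suited to growth rates over a number field $K$. Darda and Han \cite{DH26} compute the exponents predicted by the stacky Batyrev--Manin conjecture; for $N=5$, the predicted power of $\log X$ rises from $2$ to $3$ when $i\in K$. Can Proposition \ref{prop:height} be adapted, allowing for units and ideal classes, to confirm this?

\begin{thebibliography}{AHPP25}

\bibitem[AHPP25]{AHPP25} S. Arango-Pi\~neros, C. Han, O. Padurariu and S. W. Park, \emph{Counting $5$-isogenies of elliptic curves over $\Q$}, arXiv:2504.07750.

\bibitem[BM25]{BM25} A. Barquero-Sanchez and D. Mora-Mora, \emph{Counting elliptic curves over $\Q$ with bounded naive height}, arXiv:2506.18874.

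\bibitem[BS24]{BS24} B. Boggess and S. Sankar, \emph{Counting elliptic curves with a rational $N$-isogeny for small $N$}, J. Number Theory \textbf{262} (2024), 471--505; arXiv:2009.05223.

\bibitem[BN22]{BN22} P. Bruin and F. Najman, \emph{Counting elliptic curves with prescribed level structures over number fields}, J. Lond. Math. Soc. (2) \textbf{105} (2022), 2415--2435.

\bibitem[CKV22]{CKV22} J. Cullinan, M. Kenney and J. Voight, \emph{On a probabilistic local-global principle for torsion on elliptic curves}, J. Th\'eor. Nombres Bordeaux \textbf{34} (2022), 41--90.

\bibitem[DH26]{DH26} R. Darda and C. Han, \emph{The stacky Batyrev--Manin conjecture and modular curves}, arXiv:2602.19771.

\bibitem[DR73]{DR73} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.

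\bibitem[DS05]{DS05} F. Diamond and J. Shurman, \emph{A first course in modular forms}, Grad. Texts in Math. 228, Springer, 2005.

\bibitem[ESZB23]{ESZB23} J. S. Ellenberg, M. Satriano and D. Zureick-Brown, \emph{Heights on stacks and a generalized Batyrev--Manin--Malle conjecture}, Forum Math. Sigma \textbf{11} (2023), e14.

\bibitem[Gra00]{Gra00} D. Grant, \emph{A formula for the number of elliptic curves with exceptional primes}, Compositio Math. \textbf{122} (2000), 151--164.

\bibitem[HS17]{HS17} R. Harron and A. Snowden, \emph{Counting elliptic curves with prescribed torsion}, J. Reine Angew. Math. \textbf{729} (2017), 151--170.

\bibitem[Mol23]{Mol23} G. Molnar, \emph{Counting elliptic curves with a cyclic $m$-isogeny over $\Q$}, Ph.D. thesis, Dartmouth College, 2023; corrected edition 2026, arXiv:2401.06815.

\bibitem[MV23]{MV23} G. Molnar and J. Voight, \emph{Counting elliptic curves over the rationals with a $7$-isogeny}, Res. Number Theory \textbf{9} (2023); arXiv:2212.11354.

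\bibitem[NX20]{NX20} B. Nasserden and S. Y. Xiao, \emph{The density of rational points on $\PP^1$ with three stacky points}, arXiv:2011.06586.

\bibitem[Phi22]{Phi22} T. Phillips, \emph{Points of bounded height in images of morphisms of weighted projective stacks with applications to counting elliptic curves}, arXiv:2201.10624.

\bibitem[PPV20]{PPV20} M. Pizzo, C. Pomerance and J. Voight, \emph{Counting elliptic curves with an isogeny of degree three}, Proc. Amer. Math. Soc. Ser. B \textbf{7} (2020), 28--42.

\bibitem[PS21]{PS21} C. Pomerance and E. F. Schaefer, \emph{Elliptic curves with Galois-stable cyclic subgroups of order $4$}, Res. Number Theory \textbf{7} (2021).

\end{thebibliography}

\end{document}
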